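\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round,authoryear]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newtheorem{prop}{Proposition}
\newcommand{\rate}{\mathfrak{Rate}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\E}{\mathbb{E}}

\title{Mixing Rate of the Erlang-C Model:\\ One Identity for All Traffic Regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Steady-state formulas describe a service system only after it has forgotten its initial condition. For the Erlang-C system (the $M/M/n$ queue), Nguyen, Varma and Maguluri bounded the rate at which this happens in Chi-square distance, with a separate argument for each traffic regime. We give a short, self-contained proof of their mixing theorem and of its asymptotic tightness. For every number of servers $n$ and every arrival rate $\lambda<n$, we show that the rate lies between $2/3$ and $1$ times $\min\{1,(\sqrt n-\sqrt\lambda)^2\}$. It equals $(\sqrt n-\sqrt\lambda)^2$ when $n-\lambda\le\sqrt n$, and it tends to $1$ when $(n-\lambda)/\sqrt n\to\infty$.

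The proof consists of a discrete Bochner identity and one use of the convexity of $x\mapsto x^2$. The second-order term of the identity, which is usually discarded, controls the states in which all servers are busy. The lower bound needs no Lyapunov function, weight sequence or orthogonal polynomial, and no estimate of the stationary distribution.
\end{abstract}

\section{Introduction}

Call centers and server pools are often dimensioned with the stationary formulas of the $M/M/n$ queue. After a surge in demand, these formulas become reliable again only on a time scale set by the spectral gap of the queue. One therefore wants bounds on the gap that hold for a given number of servers and a given load.

\citet{NVM} proved such bounds. With unit service rate and arrival rate $\lambda=n-n^{1-\alpha}$, they showed that the queue mixes like an $M/M/1$ queue when $\alpha>1/2$ and like an $M/M/\infty$ queue when $\alpha<1/2$. Their proof uses two Lyapunov functions, weighted local Poincar\'e inequalities obtained by canonical paths and by truncation, Stirling estimates, and a theorem that stitches these pieces together. In this note, we obtain both behaviors from one computation of a few lines.

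\subsection{Contributions}

Let $\rate$ denote the spectral gap, and put
\begin{equation}\label{eq:s-kappa}
 s=(\sqrt n-\sqrt\lambda)^2,\qquad
 \kappa=\frac{\sqrt n}{\sqrt n+\sqrt\lambda}\in\Big(\frac12,1\Big).
\end{equation}
Our main result, Theorem~\ref{thm:main}, states that for all $n\ge1$ and $0<\lambda<n$,
\[
 \frac{s}{\max\{1,\,1+s-\kappa\}}\;\le\;\rate\;\le\;\min\{1,s\}.
\]
This has the following consequences.
\begin{itemize}
\item \textbf{Non-asymptotic rates}: Each of the four cases of Theorem~1 of \citet{NVM} follows, with an equal or better constant and without the assumptions $n\ge110$ and $\lambda\ge3$. See Corollary~\ref{cor:regimes} and Table~\ref{tab:rates}.
\item \textbf{Asymptotic tightness}: Their Theorem~2, on the limiting rates, follows from the same inequality. See Corollary~\ref{cor:limits}.
\end{itemize}
The only outside tool is the spectral theorem for bounded self-adjoint operators.

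\begin{table}[ht]
\centering
\caption{Bounds on $\rate$. Here $c_\alpha=\frac{58.4}{\sqrt{2\pi e}}\big(\frac{4\alpha}{e(1-2\alpha)}\big)^{2\alpha/(1-2\alpha)}>0$.}
\label{tab:rates}
\small
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{lll}
\toprule
Regime & \citet[Theorem 1]{NVM} & Corollary~\ref{cor:regimes}\\
 & $n\ge110$, $\lambda\ge3$ & $n\ge2$, $\lambda>0$\\
\midrule
$\alpha\ge1$ & $\ge s$ & $=s$\\
$1/2<\alpha<1$ & $\ge s/(1+1.04\times10^5n^{2-4\alpha}+1.6\times10^5n^{3-6\alpha})$ & $=s$\\
$\alpha=1/2$ & $\ge 1/4789.38$ & $=s>1/4$\\
$0<\alpha<1/2$ & $\ge 1/(33.2+c_\alpha)$ & $\ge 1/(1+3n^{2\alpha-1})>1/4$\\
\bottomrule
\end{tabular}
\end{table}

\subsection{Our approach: Keeping the second difference}

To bound the gap from below, it suffices to bound the Dirichlet form of a function $f$ by $\|\cL f\|^2$, where $\cL$ is the generator. Bochner's identity writes $\|\cL f\|^2$ as the sum of two nonnegative terms. One is a weighted mean square of the second difference of $f$. The other is exactly the part of the Dirichlet form that comes from states with an idle server.

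It remains to control the states in which all servers are busy. There the drift is a nonzero constant, so the formula for $\cL f$ can be solved for the first difference of $f$. This expresses the first difference through $\cL f$ and the second difference, both of which the identity controls. The traffic regime plays no role in this argument.

\subsection{Related works}

\textbf{$M/M/n$ queue:} The spectral analysis of this queue goes back to \citet{KM}. \citet{vD81} showed that $\rate=s$ exactly when the load $\lambda/n$ is at least a threshold $\rho_n^*$. \citet{Z91} proved $\rho_n^*\le(1-1/n)^2$, and \citet{GG} proved $\sqrt n(1-\rho_n^*)\to B^*\approx1.85772$. In particular, the equality $\rate=s$ for $\alpha\ge1/2$ was already known for large $n$. The shortest earlier route we know to Theorem~1 of \citet{NVM} is contained in their Appendix~F, and it rests on theorems of \citet{vD85} and \citet{C91}. We compare it with our proof in Appendix~\ref{app:comparison}.

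\textbf{Bochner method:} The two lemmas in Section~\ref{sec:method} are known, and we prove them for completeness. They belong to the method of \citet{BE}, which was adapted to jump processes by \citet{BCDP} and applied to birth-and-death chains by \citet{CDP}. See \citet{CW} for a recent multivariate version. Lemma~\ref{lem:bochner} is also the integrated form of an intertwining relation of \citet{CJ}. The usual birth-and-death criterion drops the second difference and bounds the gap by the smallest increment of the death rate, which is zero for the Erlang-C system.

\textbf{Use of the second-order term:} For diffusions, keeping the Hessian is the idea behind the Lichnerowicz bound. Our convexity step is a discrete counterpart of the version with negative effective dimension \citep{O16,KoM}. It is also related to a remark of \citet[Section 3.2]{CJ}, who recover the $M/M/1$ gap from the constant drift and the Cauchy--Schwarz inequality. Our contribution is the application of this step on the busy states alone, with the weights $\kappa$ and $1-\kappa$, which gives a bound that is tight in both limiting regimes.

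\subsection{Notations}

For a probability distribution $\nu$ on $\mathbb Z_{\ge0}$, we write $\E[h]=\sum_q\nu(q)h(q)$. The inner product and norm of $\ell_{2,\nu}$ are $\langle f,g\rangle=\E[fg]$ and $\|f\|$, and $\ell^0_{2,\nu}$ is the subspace of functions with mean zero. The square root of the Chi-square distance is $\chi(\pi,\nu)=\|\pi/\nu-1\|$.

\section{Model and Main Results}

\subsection{Model}

Fix an integer $n\ge1$ and $\lambda\in(0,n)$. The number of customers in the Erlang-C system is the birth-and-death chain on $\mathbb Z_{\ge0}$ with birth rate $\lambda$ and death rate $\mu(q)=\min\{q,n\}$. Its law at time $t$ is $\pi_t$. Its stationary law $\nu$ satisfies
\begin{equation}\label{eq:balance}
 \lambda\nu(q)=\mu(q+1)\nu(q+1),\qquad q\ge0.
\end{equation}
Given $f\in\ell_{2,\nu}$, we always write
\[
 u(q)=f(q+1)-f(q),\qquad v(q)=u(q-1),\qquad v(0)=0.
\]
The generator and the Dirichlet form are then
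\[
 \cL f=\lambda u-\mu v,\qquad
 \cE(f,f)=\langle f,-\cL f\rangle=\lambda\E[u^2]=\E[\mu v^2].
\]
The matrix $\mathrm{Id}+\cL/(\lambda+n)$ is stochastic and reversible with respect to $\nu$. Hence $\cL$ is bounded and self-adjoint on $\ell_{2,\nu}$. In particular $u,v\in\ell_{2,\nu}$, and every expectation below converges absolutely. As in \citet{NVM}, the mixing rate is the spectral gap
\begin{equation}\label{eq:gap}
 \rate=\inf_{0\ne g\in\ell^0_{2,\nu}}\frac{\cE(g,g)}{\|g\|^2}.
\end{equation}

\subsection{Main Results}

\begin{theorem}\label{thm:main}
Let $n\ge1$ and $0<\lambda<n$, and let $s,\kappa$ be as in \eqref{eq:s-kappa}. Then
\begin{equation}\label{eq:main}
 \frac{s}{\max\{1,\,1+s-\kappa\}}\;\le\;\rate\;\le\;\min\{1,s\}.
\end{equation}
Moreover, for every initial law with $\chi(\pi_0,\nu)<\infty$ and every $t\ge0$,
\begin{equation}\label{eq:decay}
 \chi(\pi_t,\nu)\le e^{-\rate\,\times\,t}\,\chi(\pi_0,\nu).
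\end{equation}
\end{theorem}

The proof is in Section~\ref{sec:proof}. The two sides of \eqref{eq:main} agree when $s\le\kappa$, that is, when $(n-\lambda)^2\le n+\sqrt{n\lambda}$. Since $\kappa>1/2$, the lower bound also gives
\begin{equation}\label{eq:inverse}
 \frac1{\rate}\le\max\Big\{\frac1s,\;1+\frac1{2s}\Big\}.
\end{equation}
Thus $\rate\ge\frac23\min\{1,s\}$ for all parameters.

\begin{corollary}\label{cor:regimes}
Let $n\ge2$, and define $\alpha>0$ by $\lambda=n-n^{1-\alpha}$.
\begin{enumerate}
\item If $\alpha\ge1/2$, then $\rate=(\sqrt n-\sqrt\lambda)^2$.
\item If $\alpha\le1/2$, then $\dfrac14\le\dfrac1{1+3n^{2\alpha-1}}\le\rate\le1$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have $s=(n-\lambda)^2/(\sqrt n+\sqrt\lambda)^2=\kappa^2n^{1-2\alpha}$. If $\alpha\ge1/2$, then $s\le\kappa^2<\kappa$, so both sides of \eqref{eq:main} equal $s$. If $\alpha\le1/2$, put $y=n^{2\alpha-1}\le1$. Then $1/s\le4y$, and \eqref{eq:inverse} gives $1/\rate\le\max\{4y,1+2y\}\le1+3y$. The upper bound is part of \eqref{eq:main}.
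\end{proof}

Table~\ref{tab:rates} shows that Corollary~\ref{cor:regimes} and \eqref{eq:decay} contain Theorem~1 of \citet{NVM}. Their finite-time bounds on the mixing time, mean queue length, tails and idle probability use that theorem only through \eqref{eq:decay}, so the rates above can be inserted into them.

\subsection{Asymptotic tightness of the rates}

\begin{corollary}\label{cor:limits}
Fix $\alpha>0$, let $\lambda=n-n^{1-\alpha}$, and let $n\to\infty$.
\begin{enumerate}
\item If $\alpha>1/2$, then $\rate/(\sqrt n-\sqrt\lambda)^2=1$ for every $n\ge2$.
\item If $\alpha<1/2$, then $\rate\to1$.
\item If $\alpha=1/2$, then $\rate\to1/4$.
\end{enumerate}
\end{corollary}

\begin{proof}
The first two claims are immediate from Corollary~\ref{cor:regimes}. For $\alpha=1/2$, it gives $\rate=s=\kappa^2$, and $\kappa\to1/2$.
\end{proof}

This contains Theorem~2 of \citet{NVM}, whose third case is $\liminf\rate\ge1/359.06$.

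\section{The Bochner method}\label{sec:method}

The first lemma is the standard second-order description of the gap; see \citet[Proposition 1.1]{BCDP}.

\begin{lemma}\label{lem:criterion}
We have $\rate=\inf\|\cL f\|^2/\cE(f,f)$, where the infimum is over nonconstant $f\in\ell_{2,\nu}$.
\end{lemma}

\begin{proof}
The quotient is unchanged when a constant is added to $f$, so we may take $f\in\ell^0_{2,\nu}$. On this space $A=-\cL$ is bounded, self-adjoint and nonnegative. It is injective because $\cE(f,f)=0$ only for constant $f$. Hence $A^{1/2}$ is self-adjoint and injective, so it has dense range. By continuity, the infimum in \eqref{eq:gap} may be restricted to $g=A^{1/2}f$. For such $g$, we have $\cE(g,g)=\|\cL f\|^2$ and $\|g\|^2=\cE(f,f)$.
\end{proof}

For $f\in\ell_{2,\nu}$, define the idle part, the busy part and the second-order term by
\[
 I=\lambda\E\big[u^2\,1_{\{q<n\}}\big],\qquad
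 B=\lambda\E\big[u^2\,1_{\{q\ge n\}}\big],\qquad
 H=\lambda\E\big[\mu\,(u-v)^2\big].
\]
All three are nonnegative, and $\cE(f,f)=I+B$.

\begin{lemma}[Bochner identity]\label{lem:bochner}
For every $f\in\ell_{2,\nu}$, we have $\|\cL f\|^2=H+I$.
\end{lemma}

\begin{proof}
Expanding the squares gives, at every state,
\[
 (\lambda u-\mu v)^2-\lambda\mu(u-v)^2=(\mu-\lambda)\mu v^2-\lambda(\mu-\lambda)u^2 .
\]
Take expectations. By \eqref{eq:balance} and $\mu(0)=0$, shifting the index turns $\E[(\mu-\lambda)\mu v^2]$ into $\lambda\sum_q\nu(q)(\mu(q+1)-\lambda)u(q)^2$. Therefore
\[
 \|\cL f\|^2-H=\lambda\sum_{q\ge0}\nu(q)\big(\mu(q+1)-\mu(q)\big)u(q)^2=I. \qedhere
\]
\end{proof}

\section{Proof of main results}\label{sec:proof}

\subsection{Lower bound on the rate}\label{sec:lower}

Let $f\in\ell_{2,\nu}$. At a state $q\ge n$ we have $\cL f=\lambda u-nv$, that is,
\[
 (n-\lambda)u=n(u-v)-\cL f .
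\]
Multiplying by $\sqrt\lambda/(\sqrt n+\sqrt\lambda)$ turns the right-hand side into a convex combination:
\[
 \sqrt{s\lambda}\;u=\kappa\,\sqrt{\lambda n}\,(u-v)+(1-\kappa)(-\cL f).
\]
By convexity of the square,
\[
 s\lambda u^2\le\kappa\,\lambda\mu(u-v)^2+(1-\kappa)(\cL f)^2\qquad\text{for } q\ge n.
\]
Multiply by $\nu(q)$ and sum over $q\ge n$. Extending the sums on the right to all $q$ only increases them, so Lemma~\ref{lem:bochner} gives
\[
 sB\le\kappa H+(1-\kappa)(H+I)=H+(1-\kappa)I .
\]
Adding $sI$ to both sides and using Lemma~\ref{lem:bochner} again, we obtain
\[
 s\,\cE(f,f)\le H+(1+s-\kappa)I\le\max\{1,\,1+s-\kappa\}\,\|\cL f\|^2 .
\]
By Lemma~\ref{lem:criterion}, this is the lower bound in \eqref{eq:main}.

\subsection{Upper bound on the rate}

This step is needed only for tightness. Like \citet{NVM}, we test with a linear and an exponential function, but we insert them into Lemma~\ref{lem:criterion}, so that no variance has to be computed. Note that $\nu(q)=\nu(n)(\lambda/n)^{q-n}$ for $q\ge n$, so the functions below lie in $\ell_{2,\nu}$.

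For $f(q)=q$ we have $H=0$, so $\|\cL f\|^2=I\le\cE(f,f)$. Hence $\rate\le1$.

For $f(q)=a^q$ with $1<a<\sqrt{n/\lambda}$, we have $\cL f=(\lambda-n/a)u$ on $\{q\ge n\}$. Since $\cE(f,f)\ge B$,
\[
 \rate\le\frac{\|\cL f\|^2}{B}=\frac{(n/a-\lambda)^2}{\lambda}+\frac1B\sum_{q<n}\nu(q)\big(\cL f(q)\big)^2 .
\]
Let $a\uparrow\sqrt{n/\lambda}$. The finite sum stays bounded, while $B=\lambda(a-1)^2\sum_{q\ge n}\nu(q)a^{2q}\to\infty$. Hence $\rate\le(\sqrt{n\lambda}-\lambda)^2/\lambda=s$.

\subsection{Final step: Chi-square convergence}

Let $h=\pi_0/\nu-1\in\ell^0_{2,\nu}$. Reversibility gives $\pi_t/\nu-1=e^{t\cL}h$. By \eqref{eq:gap}, we have $-\cL\ge\rate$ on $\ell^0_{2,\nu}$, so $\|e^{t\cL}h\|\le e^{-\rate\,\times\,t}\|h\|$. This is \eqref{eq:decay}, and the proof of Theorem~\ref{thm:main} is complete. \qed

\section{Conclusion and Future Work}

One inequality gives the mixing rate of the Erlang-C system within a factor $3/2$ for all parameters. It is exact for $\alpha\ge1/2$ and asymptotically exact for fixed $\alpha<1/2$. It does not locate the transition inside the Halfin--Whitt window. For $\lambda=n-\beta\sqrt n$ and large $n$, it gives $\rate=s$ when $\beta<\sqrt2$, whereas the true threshold is $B^*\approx1.85772$ \citep{GG}.

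The argument uses the birth-and-death structure, so it does not replace the Lyapunov--Poincar\'e framework of \citet{NVM} for general reversible chains. It would be interesting to know whether the second-order term can be used in the same way for reversible networks of many-server queues.

\appendix
\section{Comparison with other analyses in the literature}\label{app:comparison}

Nothing in this appendix is used in the proofs above.

\textbf{Spectral representation:} Appendix~F of \citet{NVM} combines two general theorems. The first, due to \citet{vD85}, bounds the decay parameter of the transition probabilities through the Karlin--McGregor representation and orthogonal polynomials. The second, due to \citet{C91}, identifies that parameter with the spectral gap. Together they give
\begin{equation}\label{eq:vandoorn}
 \rate\ge\inf_{k\ge1}\Big\{\lambda+\mu(k)-\sqrt{\lambda\mu(k-1)}-\sqrt{\lambda\mu(k)}\Big\}.
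\end{equation}
Minimizing over $k$ then yields enough for their Theorem~1. That derivation is short because the work is done in the two cited theorems, while Sections~\ref{sec:method} and~\ref{sec:proof} need neither of them. Moreover, the right-hand side of \eqref{eq:vandoorn} tends to $1/2$ for fixed $\alpha<1/2$. It therefore misses the limit $1$ in their Theorem~2, for which the Lyapunov--Poincar\'e argument was still required.

\textbf{Weighted gradients:} The variational formula of \citet{C96} expresses the gap of a birth-and-death chain as a supremum over positive weight sequences $w$. Chen proved it by coupling, and \citet{CJ} obtained the lower bound through Feynman--Kac semigroups. The choice $w(k)/w(k-1)=\sqrt{\mu(k)/\lambda}$ gives \eqref{eq:vandoorn}. Since the formula is exact, other weights can also reach the lower bound in \eqref{eq:main}. That route requires the general formula, a suitable sequence and a check at every state. Section~\ref{sec:lower} needs only the relation $\cL f=\lambda u-nv$ on the busy states.

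\textbf{Hardy inequalities:} \citet[Lemma 1]{BHS} deduce from discrete Hardy inequalities a gap bound for all birth-and-death chains with monotone rates, which includes the Erlang-C system. Their bound is stated in terms of the stationary mass of a chosen state, so applying it requires estimates of $\nu$. It also loses a constant factor in general, whereas the case $\alpha\ge1$ of Theorem~1 of \citet{NVM} allows no such loss.

\end{document}
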